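\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Fano schemes of coindex at most three over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

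\begin{document}
\maketitle

\begin{abstract}
We determine which families of Fano manifolds of dimension $n\geq4$ and index at least $n-2$ have a smooth model over $\Z$. The answer is complete for $n=4,5$, and for larger $n$ it covers all but six series of weighted complete intersections. This extends the theorem of Ito, Kanemitsu, Takamatsu and Tanaka on Mukai varieties of genus $7$ to every genus at least $5$. We also construct infinitely many geometrically distinct Fano fourfolds of Picard number one over $\Z$, so the Shafarevich conjecture fails for these fourfolds even when no bad primes are allowed.
\end{abstract}

\section{Introduction}

\subsection{Definitions and main result}

A Fano manifold $X$ of dimension $n$ has \emph{coindex at most three} if $-K_X=rH$ with $H$ ample and $r\geq n-2$. For $n\geq4$, the complex manifolds with this property were classified by Kobayashi--Ochiai, Fujita, Mukai and Wi\'sniewski, with a hypothesis of Mukai's later verified by Mella (see \cite{IP,Mukai,Mella}). They form the following families, in which all intersections are transversal.

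\begin{itemize}
\item[(A)] Projective spaces $\P^n$, quadrics $Q^n$, and intersections of two or of three quadrics.

\item[(B)] Linear sections of $\Gr(2,5)$, and Gushel--Mukai varieties, with $n\leq6$ in both cases.

\item[(C)] The \emph{Mukai varieties} $X_{g,n}$ of genus $7\leq g\leq10$, which are the $n$-dimensional linear sections of a homogeneous variety $\Sigma_g$. Here $\Sigma_7$ is the spinor tenfold, $\Sigma_8=\Gr(2,6)$, $\Sigma_9=\LG(3,6)$, and $\Sigma_{10}$ is the adjoint fivefold of $G_2$.

\item[(D)] The families of Picard number at least two. The fourfolds are
\begin{itemize}
\item $\P^2\times\P^2$, and $\P^1\times V$, where $V$ is $\P^3$, its blow-up at a point, $(\P^1)^3$, $\P(T_{\P^2})$, or a del Pezzo threefold $V_d$ of degree $d\leq5$;
\item double covers of $\P^2\times\P^2$ branched in bidegree $(2,2)$ (\emph{Verra fourfolds});
\item $(1,2)$-divisors in $\P^2\times\P^3$, $(1,1)$-divisors in $\P^2\times Q^3$, and intersections of two $(1,1)$-divisors in $\P^3\times\P^3$;
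\item the blow-ups of $Q^4$ along a line and along a smooth plane section;
\item the projectivizations of the null-correlation bundle on $\P^3$, of $\O\oplus\O(2)$ on $\P^3$, and of $\O\oplus\O(1)$ on $Q^3$.
\end{itemize}
The others are $\P^2\times Q^3$, $\P(T_{\P^3})$, the blow-up of $\P^5$ along a line, and $\P^3\times\P^3$.

\item[(E)] Six series that occur in every dimension: cubics, quartics (together with double quadrics), intersections of a quadric and a cubic, double covers of $\P^n$ branched in degree $4$ or $6$, and sextics in $\P(1^n,2,3)$.
\end{itemize}

A \emph{model over $\Z$} of one of these families is a smooth projective $\Z$-scheme all of whose geometric fibers fit the description of the family. We prove the following classification.

\begin{theorem}\label{T:main}
Consider a family of dimension $n\geq4$ in \textup{(A)--(D)}, or a family of dimension $4$ or $5$ in \textup{(E)}.
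\begin{enumerate}
\item No smooth proper $\Z$-scheme has its complex fiber in any of these families: intersections of two quadrics with $n$ odd, intersections of three quadrics, Gushel--Mukai varieties, $X_{8,5}$, Verra fourfolds, $\P^1\times V_d$ with $d\leq4$, and the families in \textup{(E)} with $n\leq 5$.
\item These families have no model over $\Z$: intersections of two quadrics with $n$ even, intersections of two $(1,1)$-divisors in $\P^3\times\P^3$, and $X_{7,4}$, $X_{8,4}$, $X_{9,4}$.
\item Every other family has a model over $\Z$.
\end{enumerate}
\end{theorem}

In particular, for $n\geq4$ the family $X_{g,n}$ has a model over $\Z$ exactly in the following cases.
\[
\begin{array}{c|c|c|c|c}
g&7&8&9&10\\ \hline
n&5,\dots,10&6,7,8&5,6&4,5
\end{array}
\]
Thus genus $10$ is the only genus in which a fourfold of Picard number one and index two has a model. In that genus there are many.

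\begin{theorem}\label{T:inf}
There are infinitely many models of $X_{10,4}$ over $\Z$ whose complex fibers are pairwise non-isomorphic.
\end{theorem}

\begin{remark}
We do not settle the series (E) for $n\geq6$. They include the cubic and quartic cases of the open question of whether a hypersurface of degree at least three and positive dimension can be smooth over $\Z$ (see \cite{Chenevier}). Also, part 2 of Theorem~\ref{T:main} concerns models as defined above. It does not exclude a smooth proper scheme some of whose closed fibers are of another kind.
\end{remark}

\subsection{Background and previous work}

Shafarevich asked whether a curve of positive genus over $\Q$ can have good reduction at every prime. Abrashkin and Fontaine showed that it cannot, and later that a smooth proper $\Z$-scheme has $h^{p,q}=0$ whenever $p\neq q$ and $p+q\leq3$ \cite{Abrashkin,Fontaine}. The problem of listing the smooth projective $\Z$-schemes is discussed by Bernasconi, Martin and Patakfalvi \cite{BMP}, who treat surfaces of negative Kodaira dimension. Hodge numbers are not the only obstruction. For example, Schr\"oer \cite{Schroer} proved that there is no Enriques surface over $\Z$.

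For Fano varieties, the closest earlier work is by Ito, Kanemitsu, Takamatsu and Tanaka. They showed in \cite{IKTT7} that $X_{7,n}$ has a model over $\Z$ exactly when $5\leq n\leq10$. The genus $7$ case of Theorem~\ref{T:main} is their result, and we quote it. In \cite{IKTT12} they constructed prime Fano threefolds of genus $12$ over $\Z$. Both papers also give families in which the Shafarevich conjecture fails, that is, in which infinitely many members have good reduction outside a fixed finite set of primes. That question was studied earlier for Fano threefolds by Javanpeykar and Loughran \cite{JL}.

Part 1 of Theorem~\ref{T:main} is a direct application of Fontaine's work. The main new points are the exclusion of $X_{8,4}$ and $X_{9,4}$, and Theorem~\ref{T:inf}. These two fourfolds have no off-diagonal Hodge numbers. We exclude them using Minkowski's theorem and the fact that $\P^1(\F_2)$ has three points, which is the classical argument for binary forms of discriminant $\pm1$ (see \cite[Section 1.1]{Chenevier}). To apply it we pass to the projectively dual linear section, a device that is standard for Mukai varieties. Since a model does not come with an embedding in $\Sigma_g$, we must recover the dual section from the abstract variety, and we must control it in every characteristic, including $2$.

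In Section~\ref{S:obs} we state the two obstructions. In Section~\ref{S:dual} we study the dual sections. Sections~\ref{S:con} and~\ref{S:G2} contain the constructions, and Section~\ref{S:main} contains the proof of Theorem~\ref{T:main}. The vanishing statements that we need in positive characteristic are proved in the appendix.

\medskip
\noindent{\bf Notation.}
We write $\P(L)$ for the space of lines in $L$, and $U$ for the tautological subbundle on a Grassmannian. For a prime $p$, we let $W_p$ be the ring of Witt vectors of $\overline{\F}_p$ and $K_p$ its fraction field. A sheaf is \emph{acyclic} if all of its cohomology groups, including $H^0$, vanish.

\section{Two obstructions}\label{S:obs}

\subsection{Hodge numbers}

We use Fontaine's theorem in its Galois-theoretic form.

\begin{theorem}[\cite{Fontaine}]\label{T:Fontaine}
Let $V$ be a finite-dimensional $7$-adic representation of $\operatorname{Gal}(\overline\Q/\Q)$. Suppose that $V$ is unramified away from $7$, and crystalline at $7$ with Hodge--Tate weights in $[0,3]$. Then every Jordan--H\"older factor of $V$ is a power of the cyclotomic character.
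\end{theorem}

\begin{corollary}\label{C:level}
Let $\X$ be smooth and proper over $\Z$, with projective generic fiber. If $h^{p,q}(\X_\C)=0$ whenever $|p-q|>3$, then $h^{p,q}(\X_\C)=0$ whenever $p\neq q$.
\end{corollary}

\begin{proof}
The representation $H^m(\X_{\overline\Q},\Q_7)$ is unramified away from $7$ and crystalline at $7$. Its Hodge--Tate weights lie in an interval of length $3$, so Theorem~\ref{T:Fontaine} applies to a Tate twist of it. By purity, it vanishes for odd $m$, and for even $m$ all its Jordan--H\"older factors are $\Q_7(-m/2)$. The Hodge--Tate decomposition gives the conclusion.
\end{proof}

\subsection{Four points on a line}

\begin{lemma}\label{L:four}
Let $P$ be a form of $\P^1$ over $\Q$, and let $Y\subset P$ be a finite reduced subscheme. Suppose that, for every prime $p$, the pair $(P,Y)_{K_p}$ is the generic fiber of a pair $(\P^1_{W_p},\mathcal Y)$ with $\mathcal Y$ a closed subscheme that is finite \'etale over $W_p$. Then $\deg Y\leq3$.
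\end{lemma}

\begin{proof}
Every point of $Y$ is rational over every $K_p$. So the residue fields of $Y$ are unramified at all primes, and they equal $\Q$ by Minkowski's theorem. If $Y$ had four points, their cross-ratio $\lambda$ would be rational. The points stay distinct in the special fiber over $W_2$, so both $\lambda$ and $1-\lambda$ would be $2$-adic units. This is impossible.
\end{proof}

\begin{corollary}\label{C:cubic}
There is no surface $Y$ over $\Q$ such that, for every $p$, the surface $Y_{K_p}$ is the generic fiber of a smooth cubic surface over $W_p$.
\end{corollary}

\begin{proof}
The scheme of lines of a smooth cubic surface is finite \'etale over the base. As above, the $27$ lines of $Y$ are therefore defined over $\Q$. Projection from one of them is a conic bundle over a form $P$ of $\P^1$. In every characteristic such a conic bundle has exactly five singular fibers, formed by the ten lines that meet the given one. Their images in $P$ contradict Lemma~\ref{L:four}.
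\end{proof}

Two of our families visibly carry a pencil.

\begin{proposition}\label{P:pencils}
Intersections of two quadrics of even dimension $n\geq4$, and intersections of two $(1,1)$-divisors in $\P^3\times\P^3$, have no model over $\Z$.
\end{proposition}

\begin{proof}
Let $\X$ be a model. Over $\overline\Q$, the generators of the nef cone give the embedding in $\P^{n+2}$ or $\P^3\times\P^3$. Thus the pencil of equations and its set of singular members are intrinsic, and they descend to a pair $(P,Y)$ over $\Q$.

The special fiber of $\X_{W_p}$ has $H^2(\O)=0$, and the line bundles of degree $1$ and $2$ (respectively of bidegree $(1,0)$, $(0,1)$ and $(1,1)$) have $H^1=0$. Hence the line bundles, the embedding and the two equations lift to $W_p$.

For two quadrics in $n+3$ variables, smoothness of the intersection implies that the half-discriminant of the pencil has $n+3$ distinct roots. This is classical in odd characteristic, and is proved in \cite{DD} in characteristic $2$.

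In the second case we have a pencil of bilinear forms, and we claim that its determinant has four distinct roots. Let $B$ be a singular member and $B'$ another member. If nonzero vectors $u,u'$ in the left and right kernels of $B$ satisfy $B'(u,u')=0$, then $(u,u')$ is a singular point of the intersection. Such vectors exist if $B$ has corank at least two. So $B$ has corank one and $B'(u,u')\neq0$, which says that $B$ is a simple root of the determinant.

In both cases $(P,Y)$ contradicts Lemma~\ref{L:four}.
\end{proof}

\section{The dual linear section}\label{S:dual}

In this section $(\Sigma,c)$ is either $(\Sigma_8,4)$ or $(\Sigma_9,2)$. For a subspace $L\subset H^0(\Sigma,\O(1))$ of dimension $c$, let $X_L\subset\Sigma$ be its zero scheme. Let $Y_L\subset\P(L)$ be the locus of sections whose zero divisor in $\Sigma$ is singular. For $\Sigma_8$, the sections are alternating forms and $Y_L$ is cut out by the cubic Pfaffian. For $\Sigma_9$, in characteristic zero, it is cut out by a quartic.

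We use the following theorem of Mukai; see \cite{MukaiK3} and \cite[Section 4]{DM}.

\begin{theorem}\label{T:Mukai}
Let $g\in\{8,9,10\}$. Over an algebraically closed field of characteristic zero, every isomorphism between smooth linear sections of $\Sigma_g$ of dimension at least three is the restriction of an automorphism of $\Sigma_g$.
\end{theorem}

\subsection{Lifting and descent}

\begin{proposition}\label{P:descent}
Let $\X$ be a model of $X_{8,4}$ or $X_{9,4}$ over $\Z$. For each prime $p$ there is a direct summand $L_p\subset H^0(\Sigma_{W_p},\O(1))$ of rank $c$ with $\X_{W_p}\cong X_{L_p}$. Moreover, there are a Severi--Brauer variety $P$ over $\Q$ and a reduced closed subscheme $Y\subset P$ such that, for every $p$, the pair $(P,Y)_{K_p}$ is the generic fiber of $(\P(L_p),Y_{L_p})$, taken with its reduced structure.
\end{proposition}

\begin{proof}
Let $X=X_L$ be a smooth fourfold over any field. The Koszul complex resolves $\O_X$ by the sheaves $\wedge^iL\otimes\O_\Sigma(-i)$ for $0\leq i\leq c$. By Lemma~\ref{L:van}, it follows that
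\begin{equation}\label{E:van}
H^1(T_\Sigma|_X)=0,\qquad H^1(\O_X(1))=0,\qquad
H^0(\O_X(1))=H^0(\O_\Sigma(1))/L,
\end{equation}
and that $T_\Sigma(-1)|_X$ is acyclic.

We apply this first to the special fiber of $\X_{W_p}$. By the first equality in \eqref{E:van}, its embedding in $\Sigma$ lifts modulo every power of $p$. By Grothendieck's existence theorem it lifts to a closed immersion over $W_p$. By the other two equalities, the linear forms vanishing on $\X_{W_p}$ form a direct summand $L_p$ lifting $L$. The inclusion $\X_{W_p}\subset X_{L_p}$ is an equality, since it is one on the special fiber and $\X_{W_p}$ is flat.

Next let $X=\X_{\overline\Q}=X_L$. The normal sequence
\[
0\to T_X(-1)\to T_\Sigma(-1)|_X\to L^*\otimes\O_X\to0
\]
identifies $L^*$ with $H^1(X,T_X(-1))$. The sheaf $\O_X(1)$ is the ample generator of the Picard group, so $\P(H^1(X,T_X(-1))^*)$ depends functorially on $X$ and descends to a Severi--Brauer variety $P$. By Theorem~\ref{T:Mukai}, the image of $Y_L$ in this space does not depend on the embedding of $X$ in $\Sigma$. It is therefore Galois stable, and it descends to $Y\subset P$. The same identification, made over $K_p$ using $L_p$, gives the last assertion.
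\end{proof}

\subsection{Genus 8}

\begin{lemma}\label{L:8}
Let $\Sigma=\Sigma_8$, over an algebraically closed field of any characteristic. If $X_L$ is a smooth fourfold, then $Y_L$ is a smooth cubic surface.
\end{lemma}

\begin{proof}
The divisor of an alternating form $\omega$ is singular at a plane $\Pi$ exactly when $\Pi\subset\ker\omega$. So for $0\neq\omega\in L$, no plane in $\ker\omega$ belongs to $X_L$.

If $\omega$ had rank $2$, then $\Gr(2,\ker\omega)$ would have dimension four. It would meet the three remaining hyperplanes, which we have just excluded. Thus every $\omega\in Y_L$ has rank $4$, and its kernel is a plane $\Pi$. The derivative of the Pfaffian at $\omega$ in the direction $\omega'$ vanishes exactly when $\omega'|_\Pi=0$. Since $\Pi\notin X_L$, this derivative is nonzero for some $\omega'\in L$.
\end{proof}

\subsection{Genus 9}

Let $\Sigma=\Sigma_9$. We define $Z_L\subset\P(L)\times\Sigma$ by the vanishing of the first jet, along $\Sigma$, of the universal section. Thus $Z_L$ is locally cut out by seven equations in a smooth scheme of dimension seven, and its image in $\P(L)$ is $Y_L$. When it is finite, its length is the degree of the dual variety, which is $4$.

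\begin{lemma}\label{L:9}
Over an algebraically closed field of any characteristic, suppose that $X_L$ is a smooth fourfold. Then $Z_L$ is finite and reduced, and $Z_L\to\P(L)$ is injective.
\end{lemma}

\begin{proof}
Let $s,s'$ be a basis of $L$, and suppose that the divisor of $s$ is singular at $x$. Its singular locus is disjoint from the ample divisor $s'=0$, and so is finite.

The Lagrangians transverse to a fixed one form the affine space of symmetric $3\times3$ matrices $S$. We choose such a chart with $x$ at the origin. The space $H^0(\O(1))$ has a basis consisting of $1$, the six entries of $S$, the six entries of the adjugate $\adj S$, and $\det S$. Therefore
\[
s=Q(S)+e\det S,\qquad Q(S)=\sum_{i\leq j}a_{ij}(\adj S)_{ij}
\]
for some constants $e$ and $a_{ij}$. Under changes of basis, $q=\sum_{i\leq j}a_{ij}v_iv_j$ transforms as a ternary quadratic form, up to a scalar.

We claim that $q=0$ is a smooth conic. If not, then $q$ vanishes on a line, which we take to be $v_1=0$. Then $a_{22}=a_{23}=a_{33}=0$, and $Q$ does not involve $S_{11}$. So $s$ is singular along the whole $S_{11}$-axis, a contradiction.

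We may thus take $q=v_1^2+v_2v_3$, which gives
\[
Q=S_{22}S_{33}-S_{23}^2+S_{12}S_{13}-S_{11}S_{23}.
\]
The associated bilinear form is nondegenerate in every characteristic. Near $(s,x)$, the equations of $Z_L$ are $s+\tau s'=0$ and $ds+\tau\,ds'=0$. Their linear parts are $\tau s'(0)$ and $dQ+\tau\,ds'(0)$, and these are independent because $s'(0)\neq0$. Hence $Z_L$ is finite and reduced.

Finally, suppose that $s$ has a second singular point. We may choose the chart to contain it, say as $S\neq0$. Then
\[
Q(S)+e\det S=0,\qquad dQ_S+e\,(d\det)_S=0.
\]
Since $dQ_S\neq0$, we have $e\neq0$, and $S$ has rank at least two. Evaluating the second equation on $S$ gives $2Q(S)+3e\det S=0$. Together with the first equation, this gives $\det S=Q(S)=0$.

Change basis so that the third row and column of $S$ vanish, and let $S_0$ be the remaining invertible block. From $Q(S)=a_{33}\det S_0$ we get $a_{33}=0$. Now vary $(S_{13},S_{23})$ by a vector $w$. To first order, $\det S$ does not change, and the only entries of $\adj S$ that change are those in positions $13$ and $23$, which change by $-(\adj S_0)w$. So $a_{13}=a_{23}=0$. Then $q$ does not involve $v_3$, contradicting the smoothness of the conic.
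\end{proof}

\begin{theorem}\label{T:89}
The families $X_{8,4}$ and $X_{9,4}$ have no model over $\Z$.
\end{theorem}

\begin{proof}
Suppose there is a model, and take $L_p$ and $(P,Y)$ from Proposition~\ref{P:descent}. In genus $8$, Lemma~\ref{L:8} shows that each $Y_{L_p}$ is a smooth cubic surface over $W_p$. This contradicts Corollary~\ref{C:cubic}.

In genus $9$, the scheme $Z_{L_p}$ is proper over $W_p$. By Lemma~\ref{L:9} and the Jacobian criterion, it is \'etale along its special fiber, and hence finite \'etale of degree $4$. The map $Z_{L_p}\to\P(L_p)$ is a closed immersion, because it is one on the special fiber. Thus $(P,Y)$ contradicts Lemma~\ref{L:four}.
\end{proof}

\section{Explicit constructions}\label{S:con}

Split flag varieties, including $Q^n$ and $\Sigma_g$, are smooth over $\Z$. Smoothness is preserved by products, by projective bundles, and by blow-ups along smooth centers. The null-correlation bundle is defined by the standard symplectic form on $\Z^4$. The quadric $x_0x_1+x_2x_3+x_4x_5=0$ contains coordinate lines, and its plane section $x_2-x_3=x_4=x_5=0$ is smooth. We now treat the families that need equations.

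\subsection{Divisors in products}

Let $f_1,f_2,f_3$ be sections of a line bundle on a smooth threefold $V$. The divisor $\sum y_if_i=0$ in $\P^2\times V$ is smooth if the $df_i$ are independent at every common zero of the $f_i$.

On $\P^3$ we take $f_i=x_i(x_i-x_0)$. The common zeros are the eight points with $x_0=1$ and $x_i\in\{0,1\}$, and they are simple in every characteristic. On the quadric $x_0x_1+x_2x_3+x_4^2=0$ we take the sections $x_2,x_3,x_4$, which have two simple common zeros.

\subsection{Sections of Grassmannians}

We write $e_{ij}$ for the alternating form $e_i^*\wedge e_j^*$, and use the criterion from the proof of Lemma~\ref{L:8}. For $\Gr(2,5)$, consider the net
\[
s(e_{13}+e_{24})+t(e_{14}+e_{25})+r(e_{12}+e_{35}).
\]
Its $4\times4$ Pfaffians include $-s^2$, $-t^2$ and $r^2-st$. So every nonzero member has rank $4$ in every characteristic, and its kernel contains no plane. Thus any subset of the three displayed forms cuts out a smooth $\Z$-scheme of the expected dimension. This gives $V_5$ and the sections of dimensions $4$ and $5$.

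For $X_{8,7}$ we take the form $e_{12}+e_{34}+e_{56}$, which has no kernel. For $X_{8,6}$ we take the pencil $se_{12}+te_{34}+(s+t)e_{56}$. In every characteristic it has three degenerate members. The kernel of each is a coordinate plane on which some other member is nonzero, so the intersection is smooth.

\subsection{A hyperplane section of $\LG(3,6)$}

Write the symplectic lattice as $E\oplus E^*$ with $E=\Z^3$, and let $s$ be the sum of the two Pl\"ucker coordinates belonging to $E$ and $E^*$. The diagonal torus of $\SL(E)$ fixes $s$, and it has six distinct weights on $E\oplus E^*$. Suppose that a geometric fiber of the divisor $s=0$ is singular. By Borel's fixed point theorem, it is singular at a coordinate Lagrangian $x$.

The section $s$ is nonzero at $E$ and at $E^*$. Every other coordinate Lagrangian meets one of these two in a plane, and so is joined to it by a line in $\Sigma_9$. On that line $s$ is a nonzero linear form, so it cannot vanish to second order at $x$. Hence $s=0$ is a model of $X_{9,5}$.

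\section{Fourfolds of genus 10}\label{S:G2}

In this section we prove Theorem~\ref{T:inf}. Let $G$ be the split group of type $G_2$ over $\Z$, with split maximal torus $T$, and let $\g\supset\ft$ be their Lie algebras. We write $e_\gamma$ and $H_\gamma=[e_\gamma,e_{-\gamma}]$ for Chevalley root vectors and coroots. The variety $\Sigma_{10}\subset\P(\g)$ is the orbit of a long root line, and each $h\in\g^*$ defines a hyperplane section $X_h$. We regard $\ft^*$ as the forms vanishing on all root vectors.

Let $\alpha$ and $\beta$ be the long and short simple roots, and let $\theta=2\alpha+3\beta$ be the highest root. The Levi subgroup with roots $\pm\beta$ is isomorphic to $\GL_2$, with $e_\beta$ the upper triangular matrix unit. Under this isomorphism, the coroots of the long roots are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. For $h\in\ft^*$, put $a=h(1,0)$ and $b=h(0,1)$. By Chevalley's restriction theorem, there are invariant polynomials $I$ and $D$ on $\g^*_\Q$ with
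\[
I|_{\ft^*}=a^2+ab+b^2,\qquad D|_{\ft^*}=\bigl(ab(a+b)\bigr)^2.
\]
It is well known that $D=0$ is the dual variety of $\Sigma_{10}$ over $\C$. We need to know that this normalization of $D$ is the correct one at every prime.

\begin{lemma}\label{L:disc}
The polynomial $D$ has integer coefficients. If $h\in\g^*$ and $D(h)=\pm1$, then $X_h$ is a model of $X_{10,4}$ over $\Z$.
\end{lemma}

\begin{proof}
Let $mD$, with $m>0$, be the primitive integral multiple of $D$. Restricting to $\ft^*$ shows that $m$ is an integer. Let $p$ be a prime. Every coroot is primitive in $\ft$, so there is an $h_0\in\ft^*(\overline\F_p)$ with $h_0(H_\gamma)\neq0$ for all $\gamma$. Then $e_\gamma\cdot h_0$ spans the corresponding weight space of $\g^*$. So the differential of $G\times\ft^*\to\g^*$ at $(1,h_0)$ is surjective, and $G\cdot\ft^*$ is dense in characteristic $p$. The reduction of $mD$ is a nonzero invariant, so it is nonzero on $\ft^*$. Therefore $p\nmid m$, and $m=1$.

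We next show that $D(h)=0$ whenever $h\in\g^*_\C$ and $X_h$ is singular. The set of such $h$ is closed and $G$-stable, so we may replace $h$ by its semisimple part and assume that $h\in\ft^*_\C$. The singular locus is then $T$-stable, and so contains a long root line $[e_\gamma]$. Along the curve $\exp(\tau e_{-\gamma})e_\gamma$, the form $h$ equals $-\tau h(H_\gamma)$. Thus $h(H_\gamma)=0$, and $D(h)=0$.

The pairs $(x,h)$ for which the first jet of $h$ vanishes at $x$ form a vector bundle over $\Sigma_{10}$. This scheme is flat over $\Z$, so $D$ vanishes on all of it. Hence $X_h$ can have a singular geometric fiber in characteristic $p$ only if $p$ divides $D(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inf}]
For integers $u$ and $v$, define $h_{u,v}\in\g^*$ as follows. On $\mathfrak{gl}_2$, put
\[
h_{u,v}(A)=\tr(AC_u),\qquad C_u=\begin{pmatrix}0&u\\1&1\end{pmatrix}.
\]
Put $h_{u,v}(e_\alpha)=1$ and $h_{u,v}(e_{-\theta})=v$, and let $h_{u,v}$ vanish on the other root vectors outside $\mathfrak{gl}_2$. Note that $h_{u,v}(e_\beta)=1$.

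Write $x_\gamma$ for the coordinate $h\mapsto h(e_\gamma)$. Invariant polynomials are sums of monomials of $T$-weight zero. Consider such a monomial in $x_{\pm\beta}$, $x_\alpha$, $x_{-\theta}$ and the coordinates of $\ft^*$. If it involves $x_\alpha$ or $x_{-\theta}$, then it is divisible by $x_{-\theta}x_\alpha^2x_\beta^3$, which has degree six. On $\mathfrak{gl}_2^*$, the invariants are computed by taking $a,b$ to be the eigenvalues of the matrix, and for $C_u$ these satisfy $a+b=1$ and $ab=-u$. Therefore
\[
I(h_{u,v})=1+u,\qquad D(h_{u,v})=u^2+\kappa v,
\]
where $\kappa\in\Z$ is the coefficient of $x_{-\theta}x_\alpha^2x_\beta^3$ in $D$.

The number $\kappa$ is the value of $D$ at the form with $x_\alpha=x_\beta=x_{-\theta}=1$ and all other coordinates zero. Under the Killing form this is a cyclic element, which is regular semisimple by Kostant \cite{Kostant}. So $\kappa\neq0$.

For every $u\equiv1\pmod\kappa$, we may now choose $v=(1-u^2)/\kappa$. Then $D(h_{u,v})=1$, and Lemma~\ref{L:disc} gives a model over $\Z$. The automorphism group of $\Sigma_{10}$ over $\C$ is $G(\C)$. By Theorem~\ref{T:Mukai}, the value $I^3/D=(1+u)^3$ depends only on the isomorphism class of the complex fiber. Distinct values of $u$ therefore give distinct fourfolds.
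\end{proof}

\section{Main Theorem}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For part 1, we show that each listed family has $h^{p,q}=0$ for $|p-q|>3$, and has some nonzero $h^{p,q}$ with $p\neq q$. Corollary~\ref{C:level} then excludes it. A Fano manifold has $h^{p,0}=0$ for $p>0$, so the first condition is automatic when $n\leq5$. The remaining facts are known computations of Hodge numbers.
\begin{itemize}
\item For intersections of two quadrics with $n$ odd, the largest value of $|p-q|$ with $h^{p,q}\neq0$ is $1$. For intersections of three quadrics it is $1$ when $n$ is odd and $2$ when $n$ is even \cite{PS}.
\item Gushel--Mukai varieties have $h^{3,1}=1$, $h^{3,2}=10$ and $h^{4,2}=1$ for $n=4,5,6$ respectively. Up to symmetry, these are their only nonzero off-diagonal Hodge numbers \cite{DK}.
\item The family $X_{8,5}$ has $h^{3,2}=1$ \cite{Donagi}. Verra fourfolds have $h^{3,1}=1$ \cite{IKKR}.
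\item The threefolds $V_d$ with $d\leq4$ have $h^{2,1}\neq0$ \cite{IP}.
\item Each family in (E) has a nonzero off-diagonal Hodge number \cite{PS}.
\end{itemize}

Part 2 is Proposition~\ref{P:pencils} and Theorem~\ref{T:89}, together with \cite{IKTT7} for $X_{7,4}$. For part 3, the models of $X_{7,n}$ with $n\geq5$ are given in \cite{IKTT7}, those of $X_{10,4}$ in Section~\ref{S:G2}, and all the others in Section~\ref{S:con}.
\end{proof}

\section{Appendix: Vanishing in every characteristic}

The Borel--Weil--Bott theorem can fail in characteristic $2$, so we verify directly the cases that were used in Proposition~\ref{P:descent}.

\begin{lemma}\label{L:van}
Let $(\Sigma,c)$ be $(\Gr(2,6),4)$ or $(\LG(3,6),2)$, over any field. The sheaves $\O$, $\O(1)$ and $T_\Sigma$ have no higher cohomology. The sheaves $\O(-j)$ and $T_\Sigma(-j)$ are acyclic for $1\leq j\leq c+1$.
\end{lemma}

\begin{proof}
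The first assertion is Kempf's vanishing theorem for the line bundles, and a theorem of Demazure \cite{Demazure} for $T_\Sigma$.

For the second, let $\rho:\P(U)\to\P^5$ be the natural map. Let $\xi$ and $H$ be the pullbacks to $\P(U)$ of the hyperplane classes of $\P^5$ and $\Sigma$. For $a\geq0$, the sheaf $(\Sym^aU^*)(-j)$ has the same cohomology as the line bundle $a\xi-jH$.

Suppose that $\Sigma=\Gr(2,6)$, so that $K_\Sigma=\O(-6)$. The fibers of $\rho$ are copies of $\P^4$, so $(\Sym^aU^*)(-j)$ is acyclic for $1\leq j\leq4$. By Serre duality and $U=U^*(-1)$, the sheaves $\O(-5)$ and $U^*(-5)$ are also acyclic. The sheaf $(U\otimes U^*)(-j)$ is an extension of $(\Sym^2U^*)(-j-1)$ by $\O(-j)$. It is thus acyclic for $1\leq j\leq3$, and by Serre duality for $j=4,5$. We conclude using
\[
0\to U\otimes U^*\to(U^*)^{\oplus6}\to T_\Sigma\to0.
\]

Suppose that $\Sigma=\LG(3,6)$, so that $K_\Sigma=\O(-4)$. The fibers of $\rho$ are smooth quadric threefolds, so $(\Sym^aU^*)(-j)$ is acyclic for $j=1,2$. The relative canonical class of $\rho$ is $3\xi-3H$. Hence the only nonzero higher direct image of $a\xi-3H$ is $\O_{\P^5}(a-3)$, and $(\Sym^aU^*)(-3)$ is acyclic for $0\leq a\leq2$.

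Next consider $(\wedge^2U^*)(-j)=U(1-j)$. For $j=2,3$ it is Serre dual to $U^*(j-5)$, and so is acyclic. For $j=1$ we use the sequence $0\to U\to\O^{\oplus6}\to U^*\to0$, whose second map is an isomorphism on cohomology. Thus $(\Sym^2U^*)(-j)$ and $(\wedge^2U^*)(-j)$ are acyclic for $1\leq j\leq3$, and so is their extension $(U^*\otimes U^*)(-j)$. Finally, $T_\Sigma$ is the bundle of symmetric bilinear forms on $U$, which is the kernel of $U^*\otimes U^*\to\wedge^2U^*$. The lemma follows.
\end{proof}

\end{document}
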